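\documentclass[11pt,envcountsect]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,times}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\floatname{algorithm}{Mechanism}
\def\eps{\varepsilon}
\def\Prob{\mathbb{P}\mathrm{r}}
\def\Exp{\mathbb{E}}
\def\OPT{\mbox{\sc opt}}
\def\one{\mathbf{1}}
\newcommand{\reals}{\mathbb{R}}

\title{Can a Few Verifications Replace Money in Polynomial Time?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
Fotakis, Tzamos and Zampetakis showed that welfare can be maximized almost optimally, truthfully and without money, by verifying few agents. Their mechanisms enumerate all outcomes. For Combinatorial Public Project, where $k$ out of $r$ resources are to be selected, they either spend time $r^k$ or lose a factor of $\min\{k,\sqrt r\}$. We remove this tradeoff for coverage valuations and, more generally, for sums of matroid rank functions. We give an exactly truthful mechanism without money that runs in expected polynomial time, is $(1-1/e-\eps)$-approximate, and verifies $O(k\ln^2 r/\eps^2)$ agents in expectation, however many agents there are. Misreports have no effect on the distribution of its outcome. The ratio $1-1/e$ is the limit for efficient algorithms even without incentives, and we show that $\Omega(k\log(r/k))$ verifications are needed for any constant ratio. The result follows from a general theorem that replaces payments by verification whenever expected utilities are smooth concave functions on a simplex.
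\end{abstract}

\section{Introduction}
\label{s:intro}

A city wants to open $k$ clinics at some of $r$ candidate sites. Each of its $n$ residents declares which sites would meet each of her needs, and how much each need matters to her. The city would like to meet as much need as possible. It cannot charge for access, and it can afford to check the declarations of only a few residents.

If the declarations were known to be true, the greedy algorithm would obtain a $1-1/e$ fraction of the optimal welfare. No efficient algorithm obtains a larger constant unless $\mathbf{NP}\subseteq\mathbf{BPP}$ \cite{Fei98}. If the city could charge payments, it could obtain the same fraction truthfully with the mechanism of Dughmi \cite{Dug11}. Neither solution is easy to combine with a few checks. Under the greedy algorithm, a resident may profit from declaring no needs at all%
\footnote{Let $k=2$ and let the sites be $a,b,c,d$. The other residents have needs of weights $10,11,10,1,1$, met by $\{a,b\}$, $\{a,d\}$, $\{b,c\}$, $\{c\}$, $\{d\}$, respectively. Greedy opens $\{a,c\}$. If a resident adds needs of weight $2$ for $\{b\}$ and $3$ for $\{c\}$, it opens $\{b,d\}$, and her utility drops from $3$ to $2$.},
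and she then looks like any other resident without needs. Dughmi's mechanism solves a concave program in $r$ variables exactly, and every declaration can move its solution.

\smallskip\noindent{\bf Selective Verification and Computational Efficiency.}
Mechanisms with \emph{selective verification} were introduced by Fotakis, Tzamos and Zampetakis \cite{FTZ}. Such a mechanism may ask an oracle whether a given agent has told the truth. They proved that with $m$ outcomes, $O(\ln m/\eps^2)$ queries suffice for a truthful $(1-\eps)$-approximation of the social welfare. Their mechanisms are also \emph{robust}: the outcome is distributed as if the liars had been absent, and there is no other penalty.

The example above is an instance of the Combinatorial Public Project Problem (CPPP) \cite{PSS08}, a standard test case for the tension between truthfulness and computation. Here $m$ is about $r^k$. So the mechanisms of \cite{FTZ} verify only $O(k\ln r/\eps^2)$ agents, but they take exponential time. For polynomial time, \cite{FTZ} restricts them to the range of \cite{SS08} and loses a factor of $O(\min\{k,\sqrt r\})$. This leaves open whether a few verifications can do the work of payments when the mechanism must also be efficient. To our knowledge, no constant ratio was known in this model, even for coverage valuations.

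\smallskip\noindent{\bf Technical Approach and Results.}
We answer the question positively for matroid rank sum valuations, the class for which \cite{Dug11} achieves $1-1/e$ with money (Theorem~\ref{th:cppp} and Fig.~\ref{fig:comparison}). The underlying result (Theorem~\ref{th:general}) is not specific to CPPP. It applies to any family of lotteries, indexed by the points $p$ of a simplex, for which expected utilities are smooth and concave in $p$. Utilitarian voting, the setting of \cite{FTZ}, is the case where they are linear.

Our \emph{Random Cost} rule gives each coordinate a random fictitious cost close to $1$ and maximizes the ratio of welfare to cost. Because the costs do not depend on the reports, no agent gains from being absent. The remaining work is to show that few agents need to be verified, and it has two parts.

First, the random costs make the maximizer \emph{sparse}. For CPPP, its expected support has size $O(k\ln r/\eps)$, even when the unperturbed maximizer uses all $r$ coordinates (Lemma~\ref{l:sparse}).

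Second, the maximizer has an explicit density (Lemma~\ref{l:density}). It is a polynomial with nonnegative coefficients in the agents' contributions, multiplied by a factor that can only grow when agents are removed. Sparsity makes the degree of the polynomial small. We sample one of its monomials and verify the agents who appear in it. The executions in which no liar is caught then form a part of the distribution that the truthful agents alone would generate (Lemma~\ref{l:domination}). When a liar is caught, we supply the missing part.

\begin{figure}[t]
\centering{\small
\begin{tabular}{||l|c|c|c|c||}
\hline\hline
 & \textbf{ratio} & \textbf{time} & \textbf{money} & \textbf{verification}\\
\hline\hline
Partial Power \cite{FTZ} & $1-\eps$ & $\mathrm{poly}(n,r^k)$ & no & $O(k\ln r/\eps^2)$\\
restricted range \cite{FTZ} & $\Omega(1/\min\{k,\sqrt r\})$ & polynomial & no & $O(k\ln r)$\\
convex rounding \cite{Dug11} & $1-1/e$ & expected polynomial & yes & none\\
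\textbf{Random Cost} & $1-1/e-\eps$ & expected polynomial & no & expected $O(k\ln^2 r/\eps^2)$\\
\hline\hline
\end{tabular}}
\caption{\label{fig:comparison}Truthful mechanisms for CPPP with matroid rank sum valuations. The first two rows also apply to larger classes of valuations.}
\end{figure}

We also show that every truthful mechanism with a constant ratio verifies $\Omega(k\log(r/k))$ agents, whatever its running time (Theorem~\ref{th:lower}). Hence, for fixed $\eps$ and $k\le r^{1-\Omega(1)}$, our verification is optimal up to one factor of $\log r$. For arbitrary submodular valuations we obtain a constant ratio only with approximate truthfulness (Theorem~\ref{th:submodular}). Payments cannot achieve even that \cite{DV11}.

\smallskip\noindent{\bf Related Work.}
The closest work is \cite{FTZ}. We take from it the model, the derivation of truthfulness from robustness and participation, the idea of verifying the agents in a random monomial, and the idea of correcting the distribution after a liar is caught. Our lower bound adapts its lower bound to $k$ resources. Gouleakis, Tzamos and Zampetakis \cite{GTZ18} later used few verifications to certify the approximate \emph{value} of an optimization problem, without incentive constraints. Other models of verification appear in \cite{CESY12,BDL14,FKV13}.

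Optimizing over the outputs of a rounding scheme with concave expected utilities is due to Dughmi, Roughgarden and Yan \cite{DRY11}, who call it convex rounding. The scheme that we use for CPPP, its concavity and its approximation ratio are due to Dughmi \cite{Dug11}. Both papers sample from an exact optimum by refining an approximate one on demand, and so do we. Computing the density of a perturbed optimizer from its optimality conditions is the method of objective perturbation in differential privacy \cite{CMS11}. That method adds a strongly convex regularizer to control the Jacobian. We have no regularizer, and we account for the Jacobian by volume sampling \cite{DRVW06}. Our sparsity proof shifts one noise coordinate, as in the analysis of Follow the Perturbed Leader \cite{KV05}.

\section{Notation and Preliminaries}
\label{s:prelim}

Throughout, $r\ge2$, $[r]=\{1,\ldots,r\}$, $\Delta$ is the simplex of probability vectors on $[r]$, and $\one_j$ is its $j$-th vertex.

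\smallskip\noindent{\bf Valuations and Allocation Rules.}
Each agent $i$ in a set $N$ of $n$ agents has a nonnegative valuation $x_i$ over outcomes. True and reported valuations belong to a known domain. As in \cite{FTZ}, there is a \emph{null} outcome of value $0$ to everyone. An allocation rule $f$ maps the reports of any set $S$ of agents to a lottery $f(S)$. It satisfies \emph{$\gamma$-participation} if $\Exp[x_i(f(S))]\ge\gamma\,\Exp[x_i(f(S\setminus\{i\}))]$ for all profiles and all $i\in S$. We omit $\gamma$ when it equals $1$.

\smallskip\noindent{\bf Mechanisms with Selective Verification.}
Let $T\subseteq N$ be the set of agents who report truthfully. A mechanism sees all reports, and it learns about $T$ only by \emph{verifying} agents, that is, by asking whether $i\in T$. It is \emph{$\gamma$-truthful} if telling the truth gives each agent at least $\gamma$ times her expected utility from any lie, whatever the others report and whichever of them are lying. It is \emph{truthful} if this holds for $\gamma=1$. It is \emph{robust}, with rule $f$, if its outcome always has distribution $f(T)$. Following \cite{FTZ}, we measure welfare and verification on truthful profiles.

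In a robust mechanism, an agent's only choice is whether to belong to $T$. This gives the following.

\begin{lemma}[\cite{FTZ}]\label{l:ftz}
A robust mechanism whose rule satisfies $\gamma$-participation is $\gamma$-truthful.
\end{lemma}

\noindent{\bf Concave Roundings.}
A \emph{rounding} assigns to every $p\in\Delta$ a lottery $R(p)$ over outcomes, independently of the reports. Let $w_i(p)$ be the expected value of $R(p)$ according to the report of agent $i$. The rounding is \emph{concave} if, for every valuation in the domain, $w_i$ is concave on $\Delta$ and extends to a twice continuously differentiable function on a neighborhood of $\Delta$. We write
\[
 g_{i,j}(p)=w_i(p)+\nabla w_i(p)\cdot(\one_j-p)
\]
for the height at $\one_j$ of the tangent plane at $p$, and $g_i=(g_{i,j})_{j\in[r]}$. The tangent plane lies above the nonnegative function $w_i$. Thus, for all $p,q\in\Delta$,
\begin{equation}\label{eq:tangent}
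 g_i(p)\ge0,\qquad p\cdot g_i(p)=w_i(p),\qquad q\cdot g_i(p)\ge w_i(q).
\end{equation}
The rounding is \emph{$\kappa$-smooth}, for some $\kappa\ge1$, if for all valuations, all $p\in\Delta$, $j\in[r]$ and $s\in[0,1]$,
\begin{equation}\label{eq:smooth}
 w_i\big((1-s)p+s\one_j\big)\ \ge\ (1-s)w_i(p)+s\,g_{i,j}(p)-\kappa s^2\big(w_i(p)+g_{i,j}(p)\big).
\end{equation}

Suppose that $p$ has support $J$. Let $j_0=\min J$ and $v_j=\one_j-\one_{j_0}$. We let $H_i(p)$ be the matrix with entries $-v_j^{\top}\nabla^2w_i(p)\,v_{j'}$, for $j,j'\in J\setminus\{j_0\}$. It is positive semidefinite, by concavity. The empty matrix has determinant $1$. For a set $S$ of agents, $w_S$, $g_S$ and $H_S$ denote sums over $i\in S$. Both (\ref{eq:tangent}) and (\ref{eq:smooth}) hold for these sums.

\section{The Random Cost Allocation Rule}
\label{s:rule}

Fix a concave rounding and an $\eps\in(0,1)$, and let
\[
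 \ell=\lceil 6\ln r/\eps\rceil,\qquad \beta=1-1/\ell,\qquad \theta=r^{-1/\ell}.
\]
We draw independent standard exponential variables $E_1,\ldots,E_r$ and give coordinate $j$ the cost $c_j=E_j^{1/\ell}$. Its density is $\rho(t)=\ell t^{\ell-1}\exp(-t^\ell)$. Nobody pays these costs. They only discount the probability that a lottery is carried out. Let
\[
 \psi(c)=\prod_{j\in[r]}\min\{1,c_j/\theta\}
 \qquad\mbox{and}\qquad
 a(c,p)=\frac{\theta\,\psi(c)}{c\cdot p}\,.
\]
Since $\theta\psi(c)\le\min_jc_j\le c\cdot p$, we have $a(c,p)\le1$.

On a set $S$ of agents, the \emph{Random Cost rule} returns null if $w_S\equiv0$. Otherwise, it finds a point $p=p(c)$ that attains
\begin{equation}\label{eq:program}
 V(c)=\max_{p\in\Delta}\ \frac{w_S(p)}{c\cdot p}\,,
\end{equation}
and draws a bit $b$ that equals $1$ with probability $\beta a(c,p)$. It returns a sample from $R(p)$ if $b=1$, and null if $b=0$. The next lemma is proved in Section~\ref{s:app:basic}.

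\begin{lemma}\label{l:basic}
Random Cost satisfies participation, and its expected welfare is at least $(1-\eps)\max_{p\in\Delta}w_S(p)$.
\end{lemma}

\noindent{\bf The Distribution of the Maximizer.}
Let $J$ be the support of $p$ and let $\lambda=1/V(c)$. The optimality conditions of (\ref{eq:program}) are
\begin{equation}\label{eq:kkt}
 c_j=\lambda g_{S,j}(p)\ \mbox{ for } j\in J,\qquad c_j\ge\lambda g_{S,j}(p)\ \mbox{ for } j\notin J.
\end{equation}
We call $\omega=(J,p,\lambda,(c_j)_{j\notin J},b)$ the \emph{state} of an execution. The state determines the lottery that is returned, in the same way for every $S$. We use Lebesgue measure on $(p_j)_{j\in J\setminus\{j_0\}}$, $\lambda$ and $(c_j)_{j\notin J}$, and counting measure on $J$ and $b$.

Given $S$ and a state, let $c^S$ be the cost vector obtained by filling in the coordinates in $J$ from (\ref{eq:kkt}). If $c^S$ is positive, we let
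\begin{equation}\label{eq:aS}
 a_S=a(c^S,p)=\frac{\theta\,\psi(c^S)}{\lambda\,w_S(p)}\,,\qquad B_S(1)=\beta a_S,\qquad B_S(0)=1-\beta a_S.
\end{equation}
A change of variables from costs to states gives the following (see Section~\ref{s:app:density}).

\begin{lemma}\label{l:density}
Let $w_S\not\equiv0$. The maximizer of (\ref{eq:program}) is almost surely unique. The state has density
\[
 D_S(\omega)=\lambda^{|J|-1}\,w_S(p)\,\det H_S(p)\,\prod_{j\in J}\rho\big(\lambda g_{S,j}(p)\big)\,\prod_{j\notin J}\rho(c_j)\cdot B_S(b)
\]
where $c^S$ is positive and $c_j\ge\lambda g_{S,j}(p)$ for all $j\notin J$, and density $0$ elsewhere.
\end{lemma}

\noindent{\bf Sparsity.}
Suppose that coordinate $j$ is used by the maximizer, with however little mass, and that its cost is lowered by a $1/\ell$ fraction. Smoothness then forces the new maximizer to give it mass $\Omega(1/(\kappa\ell))$. This change of cost multiplies probabilities by at most $4$. Since the total mass is $1$, few coordinates can be in use. The details are in Section~\ref{s:app:sparse}.

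\begin{lemma}\label{l:sparse}
If the rounding is concave and $\kappa$-smooth, then $\Exp[|J|]\le192\,\kappa\ell+2$.
\end{lemma}

\section{The Random Cost Mechanism with Selective Verification}
\label{s:mechanism}

The reports enter the density of Lemma~\ref{l:density} through $w_S$, through $g_S$ and through $\det H_S$. Mechanism~\ref{alg:rc} has a sampling step for each of them. In step~\ref{st:volume}, let $A$ be the matrix whose columns are those of the matrices $H_i(p)^{1/2}$, $i\in N$, each column being owned by the corresponding agent. Then $A$ has $|J|-1$ rows and $AA^\top=H_N(p)$. The step is skipped if $|J|=1$.

\begin{algorithm}[t]
\caption{\label{alg:rc}The Random Cost Mechanism}
\begin{algorithmic}[1]\normalsize
\State \textbf{if} $w_N\equiv0$ \textbf{then return} null
\State draw a state $\omega$ of the Random Cost rule on $N$, with maximizer $p$ and support $J$
\State verify $\ell$ agents, drawn independently with probabilities $w_i(p)/w_N(p)$ \label{st:value}
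\State for each $j\in J$, verify $\ell$ agents, drawn independently with probabilities $g_{i,j}(p)/g_{N,j}(p)$
\State draw a set $I$ of $|J|-1$ columns of $A$ with probability $(\det A_I)^2/\det H_N(p)$ and verify their owners \label{st:volume}
\State \textbf{if} no liar was found \textbf{then return} the outcome of $\omega$ \label{st:pass}
\State verify all agents, to learn $T$; \ \textbf{if} $w_T\equiv0$ \textbf{then return} null
\Loop
  \State draw a fresh state $\omega$ of the Random Cost rule on $T$
  \State with probability $1-\pi(\omega)D_N(\omega)/D_T(\omega)$, \textbf{return} the outcome of $\omega$ \label{st:repair}
\EndLoop
\end{algorithmic}
\end{algorithm}

The denominators in steps~\ref{st:value}--\ref{st:volume} are positive whenever $D_N(\omega)>0$. For such a state, let
\[
 u=\frac{w_T(p)}{w_N(p)}\qquad\mbox{and}\qquad t_j=\frac{g_{T,j}(p)}{g_{N,j}(p)}\ \mbox{ for } j\in J.
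\]
These numbers lie in $[0,1]$. By the Cauchy--Binet formula, the sum of $(\det A_I)^2$ over all $I$ is $\det H_N(p)$, and the sum over those $I$ owned by truthful agents is $\det H_T(p)$. So the probability that no liar is found, given $\omega$, is
\begin{equation}\label{eq:pi}
 \pi(\omega)=u^\ell\cdot\prod_{j\in J}t_j^\ell\cdot\frac{\det H_T(p)}{\det H_N(p)}\,.
\end{equation}
We let $\pi(\omega)=0$ if $D_N(\omega)=0$. The next lemma shows that step~\ref{st:repair} uses a valid probability.

\begin{lemma}\label{l:domination}
If $w_T\not\equiv0$, then $\pi(\omega)D_N(\omega)\le D_T(\omega)$ for every state $\omega$.
\end{lemma}

\begin{proof}
We may assume that $\pi(\omega)D_N(\omega)>0$. Then $u$ and all $t_j$ are positive, and so is $c^T$. Since $g_T\le g_N$, the inequalities for $j\notin J$ in Lemma~\ref{l:density} hold for $T$ as well. Moreover, $\rho(ty)\ge t^{\ell-1}\rho(y)$ for all $t\in[0,1]$. Therefore,
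\[
 \frac{D_T(\omega)}{D_N(\omega)}\ \ge\ u\cdot\prod_{j\in J}t_j^{\ell-1}\cdot\frac{\det H_T(p)}{\det H_N(p)}\cdot\frac{B_T(b)}{B_N(b)}\,.
\]
By (\ref{eq:pi}), it remains to show that $B_T(b)/B_N(b)\ge u^{\ell-1}\prod_{j\in J}t_j$. The vector $c^T$ is obtained from $c^N$ by multiplying each coordinate $j\in J$ by $t_j$. Hence $\prod_jt_j\le\psi(c^T)/\psi(c^N)\le1$, and (\ref{eq:aS}) gives
\[
 \prod_{j\in J}t_j\ \le\ \frac{a_T}{a_N}\ \le\ \frac1u\,.
\]
The left inequality settles the case $b=1$. For $b=0$, the right inequality gives $B_N(0)\le1-\beta ua_T$. So it suffices that
\[
 1-\beta a\ \ge\ u^{\ell-1}(1-\beta ua)\qquad\mbox{for all } a,u\in[0,1].
\]
Both sides are affine in $a$, and the case $a=0$ is clear. For $a=1$, the right side has derivative $(\ell-1)u^{\ell-2}(1-u)\ge0$ in $u$, and it equals the left side at $u=1$.
\qed\end{proof}

\begin{theorem}\label{th:general}
For every concave rounding and every $\eps\in(0,1)$, Mechanism~\ref{alg:rc} is robust and truthful, has expected welfare at least $(1-\eps)\max_{p\in\Delta}w_N(p)$, and verifies $O(r\ln r/\eps)$ agents in the worst case. If the rounding is $\kappa$-smooth, its expected verification is $O(\kappa\ln^2r/\eps^2)$.
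\end{theorem}

\begin{proof}
We first prove robustness. If $w_T\equiv0$, then either $w_N\equiv0$ or step~\ref{st:value} finds a liar. In both cases the mechanism returns null, as the rule does on $T$.

Let $w_T\not\equiv0$. The states returned in step~\ref{st:pass} have density $\pi D_N$, and the loop is entered with probability $\zeta=1-\int\pi D_N$. If $\zeta=0$, Lemma~\ref{l:domination} implies that $\pi D_N=D_T$ almost everywhere, and we are done. Otherwise, each iteration returns states with density $D_T-\pi D_N$, whose total mass is $\zeta$. So the loop ends almost surely, and its output has density $(D_T-\pi D_N)/\zeta$. Altogether, the returned state has density $\pi D_N+(D_T-\pi D_N)=D_T$.

Truthfulness and the welfare bound follow from Lemmas~\ref{l:ftz} and~\ref{l:basic}. On a truthful profile, the mechanism stops by step~\ref{st:pass}, having verified fewer than $(\ell+1)(|J|+1)$ agents. The verification bounds follow from $|J|\le r$ and from Lemma~\ref{l:sparse}.
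\qed\end{proof}

The number of outcomes plays no role in Theorem~\ref{th:general}. For instance, the outcome may be $p$ itself, regarded as the division of a budget among $r$ public services.

\section{Combinatorial Public Project in Polynomial Time}
\label{s:cppp}

In CPPP, the outcomes are the subsets of $[r]$ with at most $k$ elements, and the empty set is the null outcome. A valuation is a \emph{matroid rank sum} if it is a nonnegative combination of rank functions of matroids on $[r]$. Weighted coverage functions are the main example. Following \cite{Dug11}, we let $R(p)$ be the set of resources obtained in $k$ independent draws from $p$. Let $\OPT$ be the optimal welfare. In the next lemma, only smoothness is new, but Section~\ref{s:app:rounding} proves all three properties.

\begin{lemma}\label{l:rounding}
For matroid rank sum valuations, this rounding is concave and $k$-smooth, and $\max_{p}w_N(p)\ge(1-1/e)\,\OPT$.
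\end{lemma}

As in \cite{Dug11}, we assume that $w_i(p)$ can be evaluated at rational points in polynomial time. This is no assumption for explicitly given coverage valuations, because a need of weight $y$ that is met by a set $U$ of resources contributes $y\big(1-(1-\sum_{j\in U}p_j)^k\big)$. We let $L$ bound the bit length of the values $x_i(\{j\})$.

Mechanism~\ref{alg:rc} refers to real costs and to the exact support of an exact maximizer, and truncating them would destroy exact truthfulness. However, the random costs also make the program well conditioned, except with very small probability. In Section~\ref{s:app:exact}, we use this to prove the following.

\begin{lemma}\label{l:exact}
For this rounding, Mechanism~\ref{alg:rc} can be simulated exactly, using fair random bits, in expected time polynomial in $n$, $r$, $L$ and $1/\eps$. This holds for every set of liars.
\end{lemma}

Theorem~\ref{th:general} and Lemmas~\ref{l:rounding} and~\ref{l:exact} give our main result.

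\begin{theorem}\label{th:cppp}
For CPPP with matroid rank sum valuations and every $\eps\in(0,1)$, the Random Cost mechanism is truthful and robust, uses no money, is $(1-1/e-\eps)$-approximate for the social welfare, runs in expected polynomial time, and has expected verification $O(k\ln^2r/\eps^2)$.
\end{theorem}

\noindent{\bf General Submodular Valuations.}
Dughmi and Vondr\'ak \cite{DV11} proved that there are constants $\delta,\gamma>0$ such that no $(1-\delta)$-truthful mechanism with money and polynomially many value queries has a ratio better than $r^{-\gamma}$ for CPPP with monotone submodular valuations. A simple construction shows that verification escapes this bound. It runs the greedy algorithm on a random sample of the agents, with a randomized choice in each step as in \cite{GLMRT10} (see Section~\ref{s:app:submodular}).

\begin{theorem}\label{th:submodular}
For CPPP with monotone submodular valuations and all $\delta,\eps\in(0,1)$, there is a robust $(1-\delta)$-truthful mechanism without money that runs in polynomial time with value queries, is $\delta(1-1/e-\eps)$-approximate, and verifies at most $k\lceil\ln r/\eps\rceil$ agents.
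\end{theorem}

\section{The Verification is Almost Best Possible}
\label{s:lower}

The lower bound of \cite{FTZ} requires unrestricted valuations over the $m$ outcomes. In Section~\ref{s:app:lower}, we adapt its argument to additive valuations over resources, which are a special case of coverage valuations.

\begin{theorem}\label{th:lower}
Let $r\ge8k$ and $\nu=\lfloor\log_2(r/(4k))\rfloor$. Every truthful $\alpha$-approximate mechanism without money for CPPP with $r\nu$ additive agents has expected verification at least $\alpha k\nu/4-k$ on some truthful profile. For constant $\alpha$, this is $\Omega(k\log(r/k))$ as $r/k\to\infty$.
\end{theorem}

\appendix
\section{Appendix}

\subsection{Conclusions and Discussion}

For public projects with matroid rank sum valuations, a number of verifications that is independent of $n$ and polylogarithmic in $r$ achieves in polynomial time essentially the same welfare as payments do.

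Random Cost shares two features with the Partial Power mechanism of \cite{FTZ}. It verifies everybody once it has caught a liar, which never happens on a truthful profile. It may also select fewer than $k$ resources. Mechanisms with money need this freedom too: if exactly $k$ resources must be selected, no efficient truthful one has a constant ratio for coverage valuations, unless $\mathbf{NP}\subseteq\mathbf{P}/\mathrm{poly}$ \cite{DoV12}.

We do not know whether the second logarithm in Theorem~\ref{th:cppp} is necessary. We also do not know whether a constant ratio, exact truthfulness and few verifications can be combined efficiently for all submodular valuations.

\subsection{The Proof of Lemma~\ref{l:basic}}
\label{s:app:basic}

Fix $c$. If the point $p$ is selected, agent $i$ has expected utility $U_i(p)=\beta\theta\psi(c)\,w_i(p)/(c\cdot p)$. So the rule on $S$ selects a point $p$ that maximizes $\sum_{i'\in S}U_{i'}$. Let $S'=S\setminus\{i\}$. If $w_{S'}\equiv0$, agent $i$ gets $0$ when she is absent. Otherwise, let $p'$ be the point selected on $S'$. Adding
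\[
 \sum_{i'\in S}U_{i'}(p)\ge\sum_{i'\in S}U_{i'}(p')
 \qquad\mbox{and}\qquad
 \sum_{i'\in S'}U_{i'}(p')\ge\sum_{i'\in S'}U_{i'}(p)
\]
gives $U_i(p)\ge U_i(p')$. Averaging over $c$ gives participation.

Let $p^\ast$ maximize $w_S$. By Jensen's inequality, the expected welfare is at least
\[
 \beta\theta\,w_S(p^\ast)\,\Exp\left[\frac{\psi(c)}{c\cdot p^\ast}\right]
 \ \ge\ \beta\theta\,w_S(p^\ast)\exp\big(\Exp[\ln\psi(c)]-\Exp[\ln(c\cdot p^\ast)]\big).
\]
We have $\Exp[c_j]\le\Exp[E_j]^{1/\ell}=1$, and so $\Exp[\ln(c\cdot p^\ast)]\le0$. Since $c_j/\theta=(rE_j)^{1/\ell}$,
\[
 \Exp[\ln\psi(c)]=-\frac r\ell\int_0^{1/r}\ln\frac1{ry}\;e^{-y}\,dy\ \ge\ -\frac1\ell\,.
\]
Thus the rule obtains at least a fraction $\beta(er)^{-1/\ell}\ge1-(2+\ln r)/\ell\ge1-\eps$ of $w_S(p^\ast)$. \qed

\subsection{The Proof of Lemma~\ref{l:density}}
\label{s:app:density}

We drop the subscript $S$ and consider positive cost vectors only.

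\smallskip\noindent{\bf Optimality Conditions.}
We claim that $p$ maximizes (\ref{eq:program}) if and only if (\ref{eq:kkt}) holds for some $\lambda>0$, and that then $\lambda=1/V(c)$. If (\ref{eq:kkt}) holds, then (\ref{eq:tangent}) gives $c\cdot q\ge\lambda\,q\cdot g(p)\ge\lambda w(q)$ for all $q\in\Delta$, with equality at $q=p$.

Conversely, let $p$ be a maximizer and let $\lambda=1/V(c)$. The function $q\mapsto\lambda w(q)-c\cdot q$ attains its maximum value $0$ at $p$. Its derivative at $p$ in the direction $\one_j-p$ is $\lambda g_j(p)-c_j$, which is therefore nonpositive. The average of these derivatives with weights $p_j$ is $\lambda w(p)-c\cdot p=0$. So they vanish on $J$.

\smallskip\noindent{\bf Uniqueness.}
The function $\ln V$ is the pointwise maximum of the convex functions $c\mapsto\ln w(p)-\ln(c\cdot p)$, over all $p$ with $w(p)>0$. Hence it is convex and differentiable almost everywhere. Wherever it is differentiable, every maximizer $p$ satisfies
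\begin{equation}\label{eq:gradient}
 \nabla\ln V(c)=-p/(c\cdot p).
\end{equation}
This determines $p$, because its coordinates sum to $1$.

\smallskip\noindent{\bf Change of Variables.}
Ignore the bit $b$ and fix $J$. The states with support $J$ form an open subset of $\reals^r$, and the map $\omega\mapsto c^S$ is continuously differentiable on it. It leaves the costs outside $J$ unchanged. So its Jacobian determinant is that of $(\lambda,p)\mapsto(\lambda g_j(p))_{j\in J}$.

The derivative of $g_j$ in the direction $v_{j'}$ is $(\one_j-p)^\top\nabla^2w(p)\,v_{j'}$. In the Jacobian matrix, we subtract row $j_0$ from every other row, and then add $p_j$ times the new row $j$ to row $j_0$, for each $j\ne j_0$. These operations preserve the determinant. Row $j_0$ becomes the average of the original rows with weights $p_j$. Since $\sum_jp_j(\one_j-p)=0$, the resulting matrix is
\[
 \begin{pmatrix} w(p) & \ 0\\ \ast & \ -\lambda H(p)\end{pmatrix}.
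\]
The absolute value of its determinant is $\lambda^{|J|-1}w(p)\det H(p)$.

By the first two parts, almost every cost vector has exactly one preimage that satisfies (\ref{eq:kkt}), counting all supports $J$ together. The area formula now shows that this preimage has density equal to the absolute Jacobian determinant times $\prod_{j\in[r]}\rho(c^S_j)$. Multiplying by the conditional probability $B_S(b)$ of the bit completes the proof. \qed

\subsection{The Proof of Lemma~\ref{l:sparse}}
\label{s:app:sparse}

We again drop the subscript $S$. Call $c$ \emph{balanced} if $\max_jc_j\le2\min_jc_j$. This holds whenever all $E_j$ lie in $[2^{-\ell/2},2^{\ell/2}]$, so it fails with probability at most $2r2^{-\ell/2}$. Since $\ell\ge4\log_2r$, unbalanced vectors contribute at most $2r^22^{-\ell/2}\le2$ to $\Exp[|J|]$.

Fix a coordinate $j$, and let $c'$ be $c$ with $c_j$ replaced by $\beta c_j$. Write $p,V$ for the maximizer and the value at $c$, and $p',V'$ for those at $c'$. We claim that
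\begin{equation}\label{eq:boost}
 \mbox{if $c$ is balanced and $p_j>0$, then } p'_j\ge\frac1{48\kappa\ell}\,.
\end{equation}
By (\ref{eq:kkt}), $g_j(p)=Vc_j$ and $w(p)=V\,c\cdot p\le2Vc_j$. Let $s=1/(6\kappa\ell)$ and $q=(1-s)p+s\one_j$. Then $c'\cdot q\le(1-s)\,c\cdot p+s\beta c_j$, and (\ref{eq:smooth}) gives
\[
 w(q)-V\,c'\cdot q\ \ge\ Vc_j\left(\frac s\ell-3\kappa s^2\right)=\frac{Vc_j}{12\kappa\ell^2}\,.
\]
Since $c'\cdot q\le2c_j$, we obtain $V'/V\ge1+1/(24\kappa\ell^2)$. On the other hand, $w(p')\le V\,c\cdot p'$, and every coordinate of $c'$ is at least $c_j/2$. Hence
\[
 \frac{V'}V\ \le\ \frac{c\cdot p'}{c'\cdot p'}=1+\frac{c_jp'_j}{\ell\,c'\cdot p'}\ \le\ 1+\frac{2p'_j}\ell\,.
\]
The two bounds on $V'/V$ imply (\ref{eq:boost}).

The density of $\beta c_j$ at $t$ is $\rho(t/\beta)/\beta\le\beta^{-\ell}\rho(t)\le4\rho(t)$. Therefore $\Exp[p'_j]\le4\,\Exp[p_j]$. By (\ref{eq:boost}) and Markov's inequality,
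\[
 \Prob[\mbox{$c$ is balanced and } j\in J]\ \le\ 192\,\kappa\ell\,\Exp[p_j].
\]
We sum over $j$ and use $\sum_jp_j=1$. \qed

\subsection{The Proof of Lemma~\ref{l:rounding}}
\label{s:app:rounding}

For a valuation $x$, the expected value of $R(p)$ is the polynomial
\[
 w(p)=\sum_{j_1,\ldots,j_k}p_{j_1}\cdots p_{j_k}\,x(\{j_1,\ldots,j_k\}).
\]
For $k=1$ it is linear, and all claims are immediate. Let $k\ge2$.

\smallskip\noindent{\bf Concavity.}
By linearity, we may assume that $x$ is the rank function of a matroid. For $p\in\Delta$ and a direction $v$ with $\sum_jv_j=0$,
\[
 v^\top\nabla^2w(p)\,v=k(k-1)\,\Exp\Big[\sum_{j,j'}v_jv_{j'}\,x(C\cup\{j,j'\})\Big],
\]
where $C$ is the set obtained in $k-2$ draws from $p$. Consider the matroid contracted by $C$, with the elements of $C$ regarded as loops. The value $x(C\cup\{j,j'\})$ equals $x(C\cup\{j\})+x(C\cup\{j'\})-x(C)$, except that it is smaller by $1$ when $j$ and $j'$ are non-loops in the same parallel class (possibly $j=j'$). The three main terms contribute $0$, because $\sum_jv_j=0$. So the inner sum is $-\sum_P(\sum_{j\in P}v_j)^2\le0$, where $P$ ranges over the parallel classes.

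\smallskip\noindent{\bf Smoothness.}
Fix $p$ and $j$, and abbreviate $w=w(p)$ and $g=g_j(p)$. Let $y_t$ be the expected value of the set formed by $t$ copies of $j$ and $k-t$ draws from $p$. Then $w((1-s)p+s\one_j)=\Exp[y_X]$, where $X$ is binomial with parameters $k$ and $s$. We have $y_0=w$, and differentiating at $s=0$ gives $k(y_1-y_0)=g-w$.

The expected value of $\{j\}$ together with $z$ draws from $p$ is nonnegative, and it is concave in $z$ because $x$ is monotone and submodular. Hence $y_t\ge y_1-(t-1)y_1/(k-1)$ for $1\le t\le k$. Let $\xi=\Exp[\max\{X-1,0\}]$. Then $\Prob[X\ge1]=ks-\xi$ and $\xi\le\Exp[\binom X2]=\binom k2s^2$. Therefore,
\[
 \Exp[y_X]\ \ge\ y_0+(ks-\xi)(y_1-y_0)-\frac{\xi y_1}{k-1}
 =(1-s)w+sg-\xi\left(\frac{g-w}k+\frac{y_1}{k-1}\right).
\]
Since $y_1=w+(g-w)/k\le w+g$, the last bracket is at most $2(w+g)/(k-1)$. This gives (\ref{eq:smooth}) with $\kappa=k$.

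\smallskip\noindent{\bf Approximation.}
Let $p$ be uniform on an optimal set of size $k$. By monotonicity and submodularity, each draw closes in expectation at least a $1/k$ fraction of the gap to $\OPT$. Hence $w_N(p)\ge(1-(1-1/k)^k)\OPT\ge(1-1/e)\OPT$. \qed

\subsection{Exact Implementation: The Proof of Lemma~\ref{l:exact}}
\label{s:app:exact}

The loop of Mechanism~\ref{alg:rc} is entered with some probability $\zeta$ and then takes $1/\zeta$ iterations in expectation. By Wald's identity, it suffices to bound the expected time for drawing one state on $S\in\{N,T\}$, with $w_S\not\equiv0$, and for making the random choices that depend on it.

We generate the bits of all random reals on demand, and we keep certified enclosing intervals for all computed quantities. If some decision cannot be certified at the current precision, we double the precision and keep the bits already drawn. This simulation is exact. Let $\sigma$ denote a polynomial in $n,r,L,\ell$, which may change from line to line. We show that working with $B$ bits takes time polynomial in $\sigma$ and $B$, and that it fails with probability at most $2^{\sigma-B/\sigma}$. The bound on the expected time follows.

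We have $2^{-\sigma}\le\max_pw_S(p)\le2^\sigma$. The first three derivatives of each $w_i$ are bounded by $2^\sigma$ on $\Delta$. They can be computed by interpolation, since $w_i$ is a homogeneous polynomial of degree $k$.

\smallskip\noindent{\bf Most States are Well Conditioned.}
For $\eta\in(0,1/2)$, call a state \emph{good} if
\begin{enumerate}
\item[(i)] $c\in[\eta,1/\eta]^r$;
\item[(ii)] $\det H_S(p)\ge\eta$, and $p_j\ge\eta$ for all $j\in J$;
\item[(iii)] $|c_j^\ell-(\lambda g_{S',j}(p))^\ell|\ge\eta$ for all $j\notin J$ and $S'\in\{S,N\}$.
\end{enumerate}
Condition (i) fails with probability at most $2r\eta$. For (ii), we sum out $b$ and integrate out $\lambda$ and the costs in Lemma~\ref{l:density}. With $d=|J|$, the density of $(J,p)$ is
\[
 \ell^{d-1}(d-1)!\;\frac{w_S(p)\det H_S(p)\prod_{j\in J}g_{S,j}(p)^{\ell-1}}{\big(\sum_{j\in[r]}g_{S,j}(p)^\ell\big)^d}\,.
\]
By (\ref{eq:tangent}), $\max_jg_{S,j}(p)\ge\max_qw_S(q)\ge2^{-\sigma}$. So this density is at most $2^\sigma\min\{1,\det H_S(p)\}$. There are fewer than $2^r$ supports, each with a face of volume at most $1$. Hence (ii) fails with probability at most $2^\sigma\eta$. Finally, given $(J,p,\lambda)$, Lemma~\ref{l:density} shows that $c_j^\ell-(\lambda g_{S,j}(p))^\ell$ is a standard exponential variable for each $j\notin J$. So (iii) fails with probability at most $4r\eta$.

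\smallskip\noindent{\bf Enclosing the Maximizer.}
Assume (i). We can compute $V(c)$ to any number of bits in polynomial time. We use binary search on $V$, and maximize the concave function $w_S(p)-V\,c\cdot p$ approximately by the ellipsoid method \cite{GLS88}.

Let $z(c)=p(c)/(c\cdot p(c))$, and let $0<h\le\eta/2$. By (\ref{eq:gradient}) and convexity, $z_j(c)$ lies between the forward and the backward difference quotient of $-\ln V$ in coordinate $j$ with step $h$. For almost every $c$, the two quotients differ by at most $z_j(c-h\one_j)-z_j(c+h\one_j)$. Since $z_j$ is nonincreasing in $c_j$ and $0\le z_j(c)\le1/c_j$, the integral of this difference over $c_j\ge\eta$ is at most $4h/\eta$. Also $\rho\le\ell$. By Markov's inequality, the probability that (i) holds and one of the $r$ enclosures is wider than $\sqrt h$ is at most $4r\ell\sqrt h/\eta$. Normalizing $z$ gives an enclosure of $p$.

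\smallskip\noindent{\bf Making the Decisions.}
In a good state, once $c$, $\lambda$ and $p$ are known to within $\eta^\sigma$, we can certify for every $j$ either that $p_j>0$ or that $c_j>\lambda g_{S,j}(p)$. By (\ref{eq:kkt}), this identifies $J$. By (iii), we can also decide whether $c_j\ge\lambda g_{N,j}(p)$ for all $j\notin J$. In step~\ref{st:repair}, the ratio $\pi D_N/D_T$ is $0$ if this fails, and otherwise it equals
\[
 u^{\ell-1}\prod_{j\in J}t_j\cdot\exp\Big(-\lambda^\ell\sum_{j\in J}\big(g_{N,j}(p)^\ell-g_{T,j}(p)^\ell\big)\Big)\cdot\frac{B_N(b)}{B_T(b)}\,.
\]
In step~\ref{st:volume}, we decide on the columns one at a time. The probability that $I$ contains a set $I_1$ and avoids a disjoint set $I_0$ is, by Cauchy--Binet, the coefficient of $y^{|I_1|}$ in
\[
 \det\big(y\,A_{I_1}A_{I_1}^\top+A_{I_2}A_{I_2}^\top\big)/\det H_N(p),
\]
where $I_2$ consists of the columns outside $I_0\cup I_1$. We compute it by interpolation. The square root of a positive semidefinite matrix can be approximated in polynomial time, and it is H\"older continuous with exponent $1/2$.

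In a good state, all denominators in these formulas, and in the other probabilities used by the mechanism, are at least $\eta^\sigma$. So an error of $\delta$ in $c$, $\lambda$ and $p$ causes an error of at most $\eta^{-\sigma}\sqrt\delta$ in each probability. Each random choice has at most $2^\sigma$ possible results, and we make it by comparing a uniform real with cumulative probabilities. It remains undecided with probability at most $\eta^{-\sigma}\sqrt\delta$.

With $B$ bits, we take $h=2^{-B/2}$, so that $\delta\le\eta^{-\sigma}2^{-B/4}$ outside the exceptional events above. The total failure probability is at most $2^\sigma\eta+\eta^{-\sigma}2^{-B/8}$. The choice $\eta=2^{-B/(16\sigma)}$ gives the required bound. \qed

\subsection{The Proof of Theorem~\ref{th:submodular}}
\label{s:app:submodular}

We use the Power mechanism of \cite{FTZ} with exponent $\ell'=\lceil\ln r/\eps\rceil$. On $r$ outcomes, it selects an outcome with probability proportional to the $\ell'$-th power of its total value, and we let it select a fixed outcome if all totals are $0$. It is robust, runs in polynomial time, verifies at most $\ell'$ agents on truthful profiles, and has ratio $r^{-1/(\ell'+1)}\ge1-\eps$ \cite{FTZ}.

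We put each agent in a sample $Q$ independently with probability $\delta$. Starting from $C=\emptyset$, we repeat the following $k$ times. We run Power on the agents of $Q$, with value $x_i(C\cup\{j\})-x_i(C)$ for outcome $j$, and add the result to $C$.

Given $Q$ and $C$, the next resource is distributed as if only $Q\cap T$ were present. So the mechanism is robust. An agent is outside $Q$ with probability $1-\delta$, and the outcome is then distributed as in her absence. This is $(1-\delta)$-participation, and Lemma~\ref{l:ftz} applies. On a truthful profile, each step closes in expectation at least a $(1-\eps)/k$ fraction of the gap to the optimal welfare of $Q$. Thus we obtain a fraction $1-e^{-(1-\eps)}\ge1-1/e-\eps$ of that optimum, whose expectation is at least $\delta\,\OPT$. \qed

\subsection{The Proof of Theorem~\ref{th:lower}}
\label{s:app:lower}

Each resource $j$ has a group of $\nu$ agents who value no other resource. Such an agent is \emph{high} if her value for $j$ is $1$, and \emph{low} if it is $1/(2\nu)$. Independently for each $j$, the number $K_j$ of high agents equals $t\in\{0,\ldots,\nu\}$ with probability $\mu_t$ proportional to $2^{-t}$. Given $K_j$, the high agents are a uniformly random subset of the group.

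Let $f_j(x)$ be the probability that $j$ is selected on a truthful profile $x$. Let $i$ be a high agent of group $j$, and let $x'$ be the profile in which she is low. In $x'$, she could claim to be high. As long as she is not verified, the mechanism then behaves as on $x$. So truthfulness requires
\[
 f_j(x')\ \ge\ f_j(x)-\Prob[\mbox{$i$ is verified on $x$}].
\]
Let $q_t=\Exp[f_j(x)\,|\,K_j=t]$. Deleting a random element from a uniformly random $t$-subset leaves a uniformly random $(t-1)$-subset. Thus the expected number of verified agents in group $j$ is at least
\[
 \sum_{t=1}^\nu\mu_t\,t\,(q_t-q_{t-1})\ \ge\ \sum_{t=0}^\nu\mu_tq_t\Big(t-\frac{t+1}2\Big)=\frac12\sum_{t=0}^\nu\mu_tq_t(t-1).
\]
At most $k$ resources are selected. Summing over $j$, the expected verification is at least $(W-k)/2$, where $W$ is the expected welfare of the high agents. The low agents contribute at most $k$ to the welfare, so $W\ge\alpha\,\Exp[\OPT]-k$.

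Finally, $\mu_\nu\ge2^{-\nu-1}\ge2k/r$. The number of groups with $K_j=\nu$ is therefore binomial with mean at least $2k$, and it is at least $k$ with probability at least $1/2$. Hence $\Exp[\OPT]\ge k\nu/2$. The expected verification over the random profile is at least $\alpha k\nu/4-k$, and some profile attains this bound. \qed

\end{document}
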